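\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathrm{LL}}
\newcommand{\n}{\mathbf n}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}.}

\begin{document}

\title[Striated Euler flows with unbounded vorticity]{Well-posedness of the Euler equations for striated flows with unbounded vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

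\begin{abstract}
The theory of vortex patches solves the Euler equations for data that are regular along a hyperplane of directions at each point, provided that the vorticity is bounded. We remove this restriction.

In every dimension $d\ge2$, we prove local existence and persistence of the tangential regularity as soon as the initial velocity is log-Lipschitz. The vorticity need not even be a measure. The solution is unique among all weak solutions satisfying the energy inequality, and it is the vanishing viscosity limit of Leray solutions. The a priori estimate behind these results fails for every weaker modulus of continuity.

In two dimensions, this yields local well-posedness for exponentially integrable striated vorticities, which lie beyond Yudovich's uniqueness condition. For striated vorticities of Yudovich type, we prove that the tangential regularity persists for all times.
\end{abstract}

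\maketitle

\section{Introduction}

\subsection{Euler equations}
Let $d\ge2$ and let $\Omega$ be $\R^d$ or $\T^d=(\R/2\pi\mathbb Z)^d$. We study the system
\begin{equation}\label{eq:E}
\partial_tu+\dv(u\otimes u)+\nabla p=0,\qquad \dv u=0,\qquad u|_{t=0}=u_0,
\end{equation}
for the velocity $u$ and the pressure $p$ of an ideal fluid. We write $\omega=\curl u$ for the vorticity, and we refer to \cite{BCD,C98,MB} for the classical theory.

Two kinds of data that are singular across a hypersurface have long been studied. In a \emph{vortex patch} the vorticity jumps, and the problem is well posed for interfaces of finite smoothness. In a \emph{vortex sheet} the velocity jumps. Analytic sheets can be evolved \cite{SSBF}, but the Kelvin--Helmholtz instability makes the problem ill posed at finite smoothness \cite{CO}. Our aim is to determine how far the theory of patches extends towards sheets.

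\begin{definition}[Admissible solution]
Let $\nu\ge0$. An \emph{admissible solution with viscosity $\nu$} is a weakly continuous map $v\colon[0,T]\to L^2(\Omega)$ that solves \eqref{eq:E} in the sense of distributions, with $\nu\Delta v$ on the right-hand side of the first equation, and satisfies
\[
\|v(t)\|_{L^2}^2+2\nu\int_0^t\|\nabla v\|_{L^2}^2\,ds\le\|v(0)\|_{L^2}^2\quad\text{for all }t\in[0,T].
\]
The integral is omitted if $\nu=0$. For $\nu>0$ these are the Leray solutions.
\end{definition}

\subsection{Striated regularity}
Set $\ell(r)=1+\log_+(1/r)$. The space $\LL$ of log-Lipschitz functions has the norm
\[
\|u\|_{\LL}=\|u\|_{L^\infty}+\sup_{x\ne y}\frac{|u(x)-u(y)|}{|x-y|\,\ell(|x-y|)}.
\]
For $X\in C^\alpha$ and $u\in\LL$, the product $X\cdot\nabla u$ is a well-defined distribution, namely the limit of the products with the mollifications of $u$; see \cite[Chapter~2]{BCD}.

\begin{definition}[Striated field]
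Given a family $X=(X_1,\dots,X_N)$ of vector fields, let $\sigma(X)$ be the infimum over $x\in\Omega$ of the $(d-1)$-th largest singular value of the matrix with columns $X_i(x)$. For $\alpha\in(0,1)$, a field $u$ is \emph{$\alpha$-striated along $X$} if $\sigma(X)>0$ and $X_i,\ X_i\cdot\nabla u\in C^\alpha$ for all $i$.
\end{definition}

A field $u\in L^\infty([0,T];\LL)$ has a unique flow of homeomorphisms $\Phi_t$. We call a continuous family $X(t)$ the \emph{push-forward} of $X_0$ if $\Phi_t$ maps every integral curve of $X_{0,i}$ to an integral curve of $X_i(t)$. This property determines $X(t)$.

The classical result, which we recall only for comparison, reads as follows. Its formulation in terms of the velocity is discussed in \cite{BK}, and other proofs for planar patches are in \cite{BeC,S}.

\begin{theorem}[Chemin \cite{C93}, Gamblin--Saint Raymond \cite{GS}, Danchin \cite{D}]\label{t:chemin}
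Let $u_0$ have bounded and compactly supported vorticity, and let it be $\alpha$-striated along a family $X_0$ with $\dv X_{0,i}\in C^\alpha$. Then \eqref{eq:E} has a unique local Lipschitz solution, which is $\alpha$-striated along the push-forward of $X_0$. If $d=2$, the solution is global.
\end{theorem}

The proofs rest on a bound for $\|\nabla u\|_{L^\infty}$, so they need bounded vorticity. Log-Lipschitz velocities do appear in the study of planar patches with singular boundary \cite[Chapter~9]{C98}, but there too the vorticity is bounded.

\subsection{Unbounded vorticity}
In two dimensions, unbounded vorticities are usually measured by a non-decreasing function $\Theta\colon[1,\infty)\to[1,\infty)$ such that
\begin{equation}\label{eq:Theta}
\|\omega_0\|_{L^q}\le\Theta(q)\quad\text{for all }q\in[1,\infty).
\end{equation}

\begin{theorem}[Yudovich \cite{Y}; see also \cite{T,CS}]\label{t:yud}
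Let $\omega_0$ have zero mean on $\T^2$ and satisfy \eqref{eq:Theta}, where
\begin{equation}\label{eq:Y}
\int^{\infty}\frac{dq}{q\,\Theta(q)}=\infty.
\end{equation}
Then \eqref{eq:E} has a unique global solution whose vorticity satisfies \eqref{eq:Theta}, up to a constant factor, at all times.
\end{theorem}

Condition \eqref{eq:Y} allows singularities like $\log\log(1/|x|)$. It excludes $\log|x|$, for which $\Theta(q)\simeq q$. The refinements in \cite{V,BeK} do not give uniqueness for all data with logarithmic singularities either. The criteria in \cite{DIS,IKKL} are conditions on the solution, and one still has to construct a solution that meets them. On the negative side, non-uniqueness with unbounded vorticity has recently been proved in \cite{Choi,HQSZ1}.

The positive results closest to ours concern point singularities and special configurations. Drivas, Elgindi and La \cite{DEL} propagate $\log\log$ vortices. Elgindi, Murray and Said \cite{EMS} go beyond \eqref{eq:Y} under rotational symmetry. For arrays of shielded radial vortices, Hou, Qin, Song and Zhang \cite{HQSZ2} obtain uniqueness for $\Theta(q)=q$ and non-uniqueness for $\Theta(q)=q^{1+\eps}$.

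In dimension $d\ge3$, even boundedness of the vorticity is not stable \cite{EM}. There are explicit rough shear solutions \cite{BT}, but we know of no local well-posedness theorem that admits unbounded vorticity without symmetry or analyticity.

\subsection{Main results}
Our first result replaces the bound on the vorticity in Theorem~\ref{t:chemin} by log-Lipschitz continuity of the initial velocity.

\begin{theorem}[Existence]\label{t:exist}
Let $d\ge2$ and $0<\beta<\alpha<1$. Let $u_0$ be divergence-free and let $X_0$ be a family of $N$ vector fields such that
\[
\|u_0\|_{H^{1/2}}+\|u_0\|_{\LL}+\|X_0\|_{C^\alpha}+\|X_0\cdot\nabla u_0\|_{C^\alpha}+\sigma(X_0)^{-1}\le M.
\]
There exist $T,C>0$, depending only on $d,N,\alpha,\beta,M$, and an energy-conserving solution $u\in C([0,T];L^2)$ of \eqref{eq:E}. The push-forward $X(t)$ of $X_0$ exists, and
\begin{equation}\label{eq:main}
\|u(t)\|_{\LL}+\|X(t)\|_{C^\beta}+\|X(t)\cdot\nabla u(t)\|_{C^\beta}+\sigma(X(t))^{-1}\le C\quad\text{for }t\in[0,T].
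\end{equation}
\end{theorem}

The $H^{1/2}$ bound only controls the behavior at infinity; on $\T^d$ it follows from the log-Lipschitz bound. For uniqueness, the competing solution needs no regularity at all.

\begin{theorem}[Uniqueness and vanishing viscosity]\label{t:uniq}
In the setting of Theorem~\ref{t:exist}, there are $\kappa,C>0$, depending on the same parameters, such that every admissible solution $v$ on $[0,T]$ with viscosity $\nu\ge0$ satisfies
\[
\sup_{t\le T}\|v(t)-u(t)\|_{L^2}\le C\delta^\kappa\quad\text{if }\ \delta=\|v(0)-u_0\|_{L^2}+\sqrt\nu\le1.
\]
In particular, $u$ is the only admissible solution of \eqref{eq:E} on $[0,T]$.
\end{theorem}

\begin{example}[Singular layers in $\R^3$]
Let $\psi,h\in C_c^\infty(\R^3)$ with $\nabla\psi\ne0$ on the support of $h$. Let $f$ be log-Lipschitz and let $\bar u\in C^{1,\alpha}\cap H^1$ be divergence-free. Both theorems apply to
\[
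u_0=\bar u+f(\psi)\,\nabla\psi\times\nabla h.
\]
For $X_0$, take the fields $\nabla\psi\times e_k$ and $\zeta e_k$, $k=1,2,3$, where $\zeta$ is a smooth cut-off that vanishes on the support of $h$ and equals $1$ where $|\nabla\psi|$ is small. If $f(s)=s\log|s|$ near $0$, the vorticity diverges logarithmically along the surface $\{\psi=0\}$. If $f(s)=\sum_k2^{-k}\cos(2^ks)$, the vorticity is in general not a measure.
\end{example}

In two dimensions the assumptions can be placed on the vorticity, in the form used by Chemin. We write $C^{\alpha-1}$ for the Besov space $B^{\alpha-1}_{\infty,\infty}$.

\begin{theorem}[Planar flows]\label{t:planar}
Let $\omega_0$ have zero mean on $\T^2$ and satisfy \eqref{eq:Theta}, and set $u_0=\nabla^\perp\Delta^{-1}\omega_0$. Assume that $\dv(\omega_0X_{0,i})\in C^{\alpha-1}$ for finitely many fields $X_{0,i}\in C^\alpha$ with no common zero.
\begin{enumerate}
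\item[(i)] If $\Theta(q)=O(q)$, then Theorems~\ref{t:exist} and~\ref{t:uniq} apply to $u_0$, with any smaller exponent in place of $\alpha$.
\item[(ii)] If $\Theta(q)=o(q)$ and \eqref{eq:Y} holds, then Yudovich's solution satisfies \eqref{eq:main} for all $T<\infty$ and $\beta<\alpha$, with $C$ depending on $T$, $\beta$ and the data.
\end{enumerate}
\end{theorem}

A typical datum is $\omega_0=aF(\psi)+b$, where $\psi\in C^{1,\alpha}$, $b\in C^\alpha$, and $a\in C^1$ is supported in $\{\nabla\psi\ne0\}$. Here one uses $\nabla^\perp\psi$ and a smooth field vanishing on the support of $a$. Part (i) covers every exponentially integrable profile $F$, such as $\log|s|$. Part (ii) covers $F(s)=\log(1+|\log|s||)$ and shows that the singular curves remain of class $C^{1,\beta}$ forever. We also obtain almost sure well-posedness for a stationary log-correlated Gaussian vorticity; see Example~\ref{ex:gauss}. We make no claim about exponentially integrable vorticities that are not striated.

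Finally, the modulus of continuity in Theorem~\ref{t:exist} is optimal.

\begin{theorem}[Optimality]\label{t:sharp}
Let $\varphi\colon[0,1]\to[0,\infty)$ be concave and non-decreasing, with $\varphi(r)\le2\sqrt r$ and $\varphi(r)/r\to\infty$ as $r\to0$. For all large $n$ there are smooth solutions $u^n$ on $\T^2$ and times
\[
0<t_n\le\frac{C\log n}{n\,\varphi(1/n)}
\]
with the following properties. The data $u_0^n$ are bounded in $L^\infty\cap H^{1/2}$, they have modulus of continuity $C\varphi$, and $\|\partial_1u_0^n\|_{C^1}\to0$. Moreover, for every $\beta\in(0,1)$, the push-forward $X^n$ of $e_1$ satisfies
\[
\|X^n(t_n)\|_{C^\beta}+\|X^n(t_n)\cdot\nabla u^n(t_n)\|_{L^\infty}\to\infty.
\]
\end{theorem}

If $\varphi(r)/(r\ell(r))$ is unbounded near $0$, then $t_n\to0$ along a subsequence. Hence no estimate like \eqref{eq:main} holds for the modulus $\varphi$ on any time interval. If $\varphi(r)=r\ell(r)$, the times $t_n$ are bounded, so the estimate of Theorem~\ref{t:exist} cannot be global even for $d=2$. These are statements about norm inflation, not about non-uniqueness.

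\subsection{Strategy of the proof}
Along particle paths, the pushed-forward fields obey the second-order equation
\[
D_t^2X=-X\cdot\nabla\nabla p,\qquad D_t=\partial_t+u\cdot\nabla.
\]
We show that the right-hand side is less regular than $X$ by two logarithms, that is, by one logarithm for each time derivative. Such a loss is absorbed by a H\"older exponent that decreases linearly in time, as in the estimates of Bahouri and Chemin \cite{BC}.

This argument needs $u$ to remain log-Lipschitz, which is the main difficulty. At frequency $2^j$ the velocity gradient has size $j$, and it obeys an equation with quadratic terms of apparent size $j^2$. The key observation is that, near each point, a striated field differs from an exact shear flow by a Lipschitz error (Lemma~\ref{l:shear}). Shear flows do not interact with themselves, so the terms of size $j^2$ cancel and the gradient grows only linearly. The vorticity is never used here, which is why the dimension plays no role.

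For uniqueness, we compare an arbitrary admissible solution with the smooth solutions issued from the mollified data. Their Lipschitz norms grow only like the logarithm of the frequency cut-off.

\subsection{Organization of the paper}
Section~\ref{s:static} contains the estimates at a fixed time. Theorems~\ref{t:exist} and~\ref{t:uniq} are proved in Section~\ref{s:exist}, Theorem~\ref{t:planar} in Section~\ref{s:planar}, and Theorem~\ref{t:sharp} in Section~\ref{s:sharp}. Appendix~\ref{s:app} provides the instability lemma needed for the last proof.

\section{Tangential estimates for the velocity and the pressure}\label{s:static}

Functions on $\T^d$ are identified with periodic functions on $\R^d$. Fix a smooth radial $\chi$, equal to $1$ on $\{|\xi|\le1\}$ and supported in $\{|\xi|\le2\}$. Set $S_0=0$ and, for $j\ge1$,
\[
S_j=\chi(2^{-j}D),\qquad\Delta_j=S_j-S_{j-1}.
\]
For $j\ge2$, the spectrum of $\Delta_jf$ lies in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$.

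A \emph{weight} is a non-decreasing function $\mu\colon[1,\infty)\to(0,\infty)$ such that $\mu(s)/s^2$ is non-increasing. For $\gamma\in(0,1)$ we define
\[
[g]_{\gamma,\mu}=\sup_{x\ne y}\frac{|g(x)-g(y)|}{e^{-\gamma\ell(|x-y|)}\,\mu(\ell(|x-y|))}.
\]
When $\mu(s)=s^m$ with $m\in\{0,1,2\}$, we write $[g]_{\gamma,m}$ and $\|g\|_{\gamma,m}=\|g\|_{L^\infty}+[g]_{\gamma,m}$. Since $e^{1-\ell(r)}=\min\{r,1\}$, the norm $\|\cdot\|_{\gamma,0}$ is equivalent to the $C^\gamma$ norm. All constants below are uniform for $\gamma$ in compact subsets of $(0,1)$, and they do not depend on the weight.

Let $j(r)$ be the least $j\ge1$ with $2^{-j}\le r$. Then $j(r)\simeq\ell(r)$ and $\mu(j(r))\simeq\mu(\ell(r))$. We will also use
\begin{equation}\label{eq:elem}
\sum_{k\ge j}\mu(k)2^{-k\gamma}\le C\mu(j)2^{-j\gamma},\qquad \ell(r)\le2j\,\ell(2^jr).
\end{equation}

\begin{lemma}[Tangential derivatives]\label{l:tang}
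Let $f$ be bounded with $\|\nabla S_jf\|_{L^\infty}\le\mu(j)$ for all $j\ge1$, and let $X$ be a vector field with $\|X\|_{\gamma,0}\le H$.
\begin{enumerate}
\item[(i)] We have $|f(x)-f(y)|\le Cr\mu(\ell(r))$, where $r=|x-y|$.
\item[(ii)] Assume that
\begin{equation}\label{eq:tang}
\|X\cdot\nabla\Delta_jf\|_{L^\infty}\le H\mu(j)2^{-j\gamma}\quad\text{for all }j\ge1.
\end{equation}
Fix $x$, and set $e=X(x)$ and $\partial_e=e\cdot\nabla$. Then, for all $y$ and $j$,
\begin{equation}\label{eq:freeze}
|\partial_e\Delta_jf(y)|+2^{-j}|\nabla\partial_e\Delta_jf(y)|\le CH\mu(j)\,(2^{-j}+|y-x|)^\gamma.
\end{equation}
Moreover, the functions $g=X\cdot\nabla S_nf$ and their uniform limit $g=X\cdot\nabla f$ satisfy $\|g\|_{L^\infty}\le CH\mu(1)$ and $[g]_{\gamma,\mu}\le CH$.
\item[(iii)] Conversely, if $g=X\cdot\nabla f$ satisfies $\|g\|_{L^\infty}\le H\mu(1)$ and $[g]_{\gamma,\mu}\le H$, then \eqref{eq:tang} holds with $CH$ in place of $H$.
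\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|\nabla\Delta_kf\|_{L^\infty}\le2\mu(k)$. Bernstein's inequality then gives $\|f-S_jf\|_{L^\infty}\le C\mu(j)2^{-j}$, and the choice $j=j(r)$ proves (i).

\step{Step 1: proof of (ii)}
Writing $e=X(y)+(X(x)-X(y))$, we obtain the bound on the first term of \eqref{eq:freeze}. For the second term, note that $h=\partial_e\Delta_jf$ satisfies $\nabla h=\nabla S_{j+1}h$. The kernel of $S_{j+1}$ is a Schwartz function at scale $2^{-j}$, and replacing $y$ by $y-z$ increases the right-hand side of \eqref{eq:freeze} at most by the factor $1+2^j|z|$. This proves \eqref{eq:freeze}.

The bound on $\|g\|_{L^\infty}$ follows by summing \eqref{eq:tang}, and it controls the increments of $g$ at distances larger than $1$. Let $r=|x-y|\le1$. By \eqref{eq:elem}, the blocks with $k>j(r)$ contribute at most $CHr^\gamma\mu(\ell(r))$ to $|g(x)-g(y)|$. The remaining blocks add up to $X\cdot\nabla S_jf$ for some $j\le j(r)$, and their contribution is at most
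\begin{align*}
&|\partial_eS_jf(x)-\partial_eS_jf(y)|+|X(x)-X(y)|\,|\nabla S_jf(y)|\\
&\qquad\le CHr\sum_{k\le j}\mu(k)2^{k(1-\gamma)}+Hr^\gamma\mu(j)\le CHr^\gamma\mu(\ell(r)).
\end{align*}

\step{Step 2: proof of (iii)}
For $j\ge2$ the kernel of $\Delta_j$ has zero mean, so \eqref{eq:elem} gives $\|\Delta_jg\|_{L^\infty}\le CH\mu(j)2^{-j\gamma}$. For $j=1$ this bound is immediate. With $e=X(x)$, we write
\[
\partial_e\Delta_jf=\Delta_jg+\Delta_j\big[(e-X)\cdot\nabla S_{j+3}f\big]+\sum_{k\ge j+4}\Delta_j\big[(e-X)\cdot\nabla\Delta_kf\big].
\]
At the point $x$, the second term is bounded by $CH\mu(j)2^{-j\gamma}$, because $|e-X(y)|\le H|x-y|^\gamma$. In the sum, the spectrum of $(e-S_{k-3}X)\cdot\nabla\Delta_kf$ lies in $\{|\xi|\ge2^{j+2}\}$. We may therefore replace $e-X$ by $S_{k-3}X-X$, and the $k$-th term is bounded by $CH\mu(k)2^{-k\gamma}$. We conclude by \eqref{eq:elem}.
\end{proof}

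The quantity that we are going to propagate is
\begin{equation}\label{eq:Q}
Q_\gamma(u,X)=\max\Big\{\|u\|_{L^2},\ \|u\|_{L^\infty},\ \sup_{j\ge1}\frac{\|\nabla S_ju\|_{L^\infty}}{j},\ \|X_i\|_{\gamma,0},\ \|X_i\cdot\nabla u\|_{\gamma,1},\ \frac1{\sigma(X)}\Big\},
\end{equation}
where the maximum also runs over $i$. For the rest of this section, $u\in\bigcap_kH^k$ is divergence-free, $Q_\gamma(u,X)\le K$, and constants may depend on $K$ and $N$. By Lemma~\ref{l:tang}, we have $\|u\|_{\LL}\le C$ and
\begin{equation}\label{eq:ublocks}
\|\Delta_ju\|_{L^\infty}\le Cj2^{-j},\qquad\|X_i\cdot\nabla\Delta_ju\|_{L^\infty}\le Cj2^{-j\gamma}.
\end{equation}

For $x\in\R^d$, let $\Pi_x$ be the hyperplane spanned by the first $d-1$ left singular vectors of the matrix $X(x)$, and let $\n$ be a unit normal to it. Every unit vector $e\in\Pi_x$ can be written as
\begin{equation}\label{eq:span}
e=\sum_ic_iX_i(x)\quad\text{with }|c|\le K.
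\end{equation}

\begin{lemma}[Local shear structure]\label{l:shear}
For every $x$ there is a bounded continuous field $V$, with values in $\Pi_x$ and depending only on $\n\cdot(y-x)$, such that
\[
|V(y)|\le Cr\ell(r),\qquad|u(y)-u(x)-V(y)|\le Cr,\qquad r=|y-x|.
\]
Consequently, for all $j\ge1$,
\begin{equation}\label{eq:cancel}
\big|\nabla\dv S_j\big[(u-u(x))\otimes(u-u(x))\big](x)\big|\le Cj.
\end{equation}
\end{lemma}

\begin{proof}
Let $y'=x+(\n\cdot(y-x))\n$, and let $V(y)$ be the orthogonal projection of $u(y')-u(x)$ onto $\Pi_x$. The bound on $V$ follows from $\|u\|_{\LL}\le C$. For the second bound we may assume $r\le1$, and it suffices to prove that
\begin{equation}\label{eq:two}
|u(y)-u(y')|+|\n\cdot(u(y')-u(x))|\le Cr.
\end{equation}

Take $k=j(r^2)$. Then $\|u-S_ku\|_{L^\infty}\le Cr^2\ell(r)\le Cr$, so we may replace $u$ by $S_ku$ in \eqref{eq:two}. By \eqref{eq:ublocks}, the fields $X_i\cdot\nabla S_ku$ are uniformly bounded. Hence \eqref{eq:span} gives, for every unit vector $e\in\Pi_x$,
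\[
|\partial_eS_ku(z)|\le C+Cr^\gamma k\le C\quad\text{if }|z-x|\le r.
\]
Since $S_ku$ is divergence-free, $\n\cdot\partial_\n S_ku$ obeys the same bound. Integrating along the segments $[y',y]$ and $[x,y']$, we get \eqref{eq:two}.

The tensor $V\otimes V$ depends only on $\n\cdot y$, and $V\cdot\n=0$. Therefore $\dv(V\otimes V)=0$ in the sense of distributions. In \eqref{eq:cancel} we may thus replace the tensor by
\[
F=(u-u(x))\otimes(u-u(x))-V\otimes V,\qquad|F(y)|\le Cr^2\ell(r).
\]
Placing both derivatives on the kernel of $S_j$ and using \eqref{eq:elem}, we bound the left-hand side of \eqref{eq:cancel} by
\[
C\,2^{2j}\int_{\R^d}\frac{2^{jd}\,|z|^2\ell(|z|)}{(1+2^j|z|)^{d+4}}\,dz\le Cj.\qedhere
\]
\end{proof}

\begin{proposition}[Pressure estimates]\label{p:pressure}
Let $p=-\Delta^{-1}\dv\dv(u\otimes u)$. Then
\begin{gather}
\|\nabla p\|_{L^\infty}+\|X_i\cdot\nabla\nabla p\|_{\gamma,2}\le C,\label{eq:p1}\\
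\|u\cdot\nabla(\nabla S_ju)-\nabla S_j(u\cdot\nabla u+\nabla p)\|_{L^\infty}\le Cj\quad\text{for all }j\ge1.\label{eq:p2}
\end{gather}
\end{proposition}

\begin{proof}
The argument has three steps.

\step{Step 1: dyadic blocks}
We claim that
\begin{equation}\label{eq:pblocks}
\|\Delta_j\nabla p\|_{L^\infty}\le Cj^22^{-j},\qquad\|X_i\cdot\nabla\Delta_j\nabla p\|_{L^\infty}\le Cj^22^{-j\gamma}.
\end{equation}
For $j\le10$ this holds because the Fourier transform of $u\otimes u$ is bounded by $C\|u\|_{L^2}^2$.

Let $j>10$, and set $v=S_{j-4}u$ and $w=\sum_{k=j-3}^{j+2}\Delta_ku$. The kernel of $\Delta_j\nabla\Delta^{-1}$ is $G_j=2^{j(d-1)}G(2^j\cdot)$ for a Schwartz function $G$. Considering spectra and using $\dv v=\dv w=0$, we find
\begin{equation}\label{eq:split}
\Delta_j\nabla p=-2G_j*\tr(\nabla v\nabla w)-\sum_{\substack{k,l\ge j-3\\|k-l|\le6}}\ \sum_{a,b}\partial_a\partial_bG_j*(\Delta_ku^a\,\Delta_lu^b).
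\end{equation}
Since $|\nabla v|+|\nabla w|\le Cj$, the first bound in \eqref{eq:pblocks} follows from \eqref{eq:ublocks}.

For the second bound, fix $x$ and put $e=X_i(x)$ and $\rho(y)=(2^{-j}+|y-x|)^\gamma$. Estimates \eqref{eq:freeze} and \eqref{eq:ublocks} give
\[
|\nabla\partial_ev|+|\nabla\partial_ew|\le Cj2^j\rho,\qquad|\partial_e(\Delta_ku\otimes\Delta_lu)|\le Ck^22^{-k}\rho
\]
for the indices $k,l$ in \eqref{eq:split}; the first inequality uses $\gamma<1$. The vector $e$ is constant, so $\partial_e$ commutes with the convolutions. Hence
\[
|\partial_e\Delta_j\nabla p(x)|\le Cj^22^j\,(|G_j|*\rho)(x)+Cj^22^{-j}\,(|\nabla^2G_j|*\rho)(x)\le Cj^22^{-j\gamma}.
\]

\step{Step 2: the Hessian}
Fix $x$. By \eqref{eq:span} and \eqref{eq:pblocks}, we have $|\nabla^2S_jp(x)\,e|\le C$ for unit vectors $e\in\Pi_x$. By symmetry, this controls every entry of the Hessian except the one in the direction $(\n,\n)$. Since $\dv u=0$, we have
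\[
\Delta p=-\dv\dv[(u-u(x))\otimes(u-u(x))].
\]
Thus \eqref{eq:cancel} gives $|\Delta S_jp(x)|\le Cj$, which controls the last entry. We conclude that
\begin{equation}\label{eq:hess}
\|\nabla^2S_jp\|_{L^\infty}\le Cj.
\end{equation}

\step{Step 3: conclusion}
In view of \eqref{eq:pblocks} and \eqref{eq:hess}, Lemma~\ref{l:tang}(ii) applies to $f=\nabla p$ with $\mu(s)=Cs^2$. This proves \eqref{eq:p1}. At a point $x$, the expression in \eqref{eq:p2} equals
\[
-\nabla\dv S_j\big[(u-u(x))\otimes(u-u(x))\big](x)-\nabla^2S_jp(x),
\]
so \eqref{eq:p2} follows from \eqref{eq:cancel} and \eqref{eq:hess}.
\end{proof}

\section{Existence and uniqueness (Theorems \ref{t:exist} and \ref{t:uniq})}\label{s:exist}

We need two classical facts. First, divergence-free data in $\bigcap_kH^k$ generate a smooth solution $w$ of \eqref{eq:E}. It can be continued as long as $\|w\|_{H^{d+3}}$ stays bounded, and it satisfies
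\begin{equation}\label{eq:Hk}
\tfrac{d}{dt}\|w\|_{H^{d+3}}\le C\|\nabla w\|_{L^\infty}\|w\|_{H^{d+3}};
\end{equation}
see \cite[Chapter~3]{MB}. Second, every admissible solution $v$ with viscosity $\nu$ obeys the relative energy inequality
\begin{equation}\label{eq:rel}
\|(v-w)(t)\|_{L^2}^2\le\Big(\|(v-w)(0)\|_{L^2}^2+\frac\nu2\int_0^t\|\nabla w\|_{L^2}^2\,ds\Big)\exp\Big(2\int_0^t\|\nabla w\|_{L^\infty}\,ds\Big).
\end{equation}
It follows by testing the equation for $v$ with $w$, as in \cite{L,W}, and using $\nabla v:\nabla w\le|\nabla v|^2+\frac14|\nabla w|^2$.

\begin{proof}[Proof of Theorem~\ref{t:exist}]
We proceed in four steps.

\step{Step 1: approximate solutions}
Let $u^n$ be the smooth solution with datum $S_nu_0$, and let $\Phi^n$ be its flow. We do not regularize $X_0$, and we define
\[
X_i^n(t)\circ\Phi^n_t=\nabla\Phi^n_t\,X_{0,i},\qquad Y_i^n=X_i^n\cdot\nabla u^n.
\]
These fields are of class $C^\alpha$. Differentiating the identities $\partial_t\Phi^n=u^n\circ\Phi^n$ and $\partial_t^2\Phi^n=-\nabla p^n\circ\Phi^n$ in the direction $X_{0,i}$, we obtain, along particle paths,
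\begin{equation}\label{eq:XY}
D_tX_i^n=Y_i^n,\qquad D_tY_i^n=-X_i^n\cdot\nabla\nabla p^n.
\end{equation}
The log-Lipschitz bound gives $\|\nabla S_ju_0\|_{L^\infty}\le CMj$. By parts (iii) and (ii) of Lemma~\ref{l:tang}, we then have $Q_\alpha(S_nu_0,X_0)\le M_1$, with $M_1\ge1$ independent of $n$.

\step{Step 2: a priori estimate}
We drop the index $n$. Put $K=4M_1$ and
\[
\gamma(t)=\alpha-\lambda t,\qquad Q(t)=Q_{\gamma(t)}(u(t),X(t)).
\]
We will choose $\lambda$, and then $T\le1$ so small that $\gamma(T)\ge(\alpha+\beta)/2$. Assume that $Q\le K$ on $[0,t]$ for some $t\le T$. The results of Section~\ref{s:static} then hold on $[0,t]$, with constants independent of $\lambda$.

Consider two distinct particle paths. Let $r(s)$ be their distance and let $L(s)=\ell(r(s))$. Since $|r'|\le C_0r\ell(r)$, we have $|L'|\le C_0L$ almost everywhere. For $m\in\{0,1\}$, the function $E_m=e^{-\gamma L}L^m$ therefore satisfies
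\[
E_m'=\Big(\lambda L-\gamma L'+m\frac{L'}L\Big)E_m\ge(\lambda-2C_0)LE_m.
\]
Let $g_0(s)$ and $g_1(s)$ be the differences of the values of $X_i$ and of $Y_i$, respectively, on the two paths. By \eqref{eq:XY}, the bound $[Y_i]_{\gamma,1}\le K$ and \eqref{eq:p1}, we have $|g_m'|\le C_1LE_m$. We choose $\lambda=2C_0+C_1$, so that $|g_m'|\le E_m'$. Then
\[
|g_m(t)|\le M_1E_m(0)+E_m(t)-E_m(0)\le M_1E_m(t).
\]
In other words, $[X_i(t)]_{\gamma(t),0}\le M_1$ and $[Y_i(t)]_{\gamma(t),1}\le M_1$.

The remaining terms in \eqref{eq:Q} are simpler. The energy is conserved. By \eqref{eq:XY} and \eqref{eq:p1}, the values of $u$, $X_i$ and $Y_i$ change by at most $Ct$ along each path. In particular, $\sigma(X(t))\ge M_1^{-1}-Ct$. The expression in \eqref{eq:p2} is exactly $D_t\nabla S_ju$, and so
\[
\|\nabla S_ju(t)\|_{L^\infty}\le(M_1+Ct)j.
\]
If $T$ is small enough, these bounds give $Q(t)\le3M_1$.

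To close the continuity argument, note that the bound $Q\le3M_1$ passes to limits of increasing sequences of times. Also, $\limsup_{t\downarrow s}Q(t)\le Q(s)$. Indeed, $\gamma$ is decreasing, $u$ is smooth, and $X(t)\circ\Psi=\nabla\Psi\,X(s)$, where $\Psi=\Phi_t\circ\Phi_s^{-1}$ satisfies $\nabla\Psi\to I$ in $C^1$ as $t\downarrow s$. Hence $Q\le K$ on $[0,T]$, as long as the smooth solution exists.

\step{Step 3: lifespan and convergence}
By Step 2 and Bernstein's inequality,
\[
\|\nabla u^n\|_{L^\infty}\le Kj+C2^{-j}\|u^n\|_{H^{d+3}}\quad\text{for all }j\ge1.
\]
Thus $y=\log(e+\|u^n\|_{H^{d+3}})$ satisfies $\|\nabla u^n\|_{L^\infty}\le Cy$, and \eqref{eq:Hk} gives $y'\le Cy$. Since $y(0)\le Cn$, the solution $u^n$ exists on all of $[0,T]$, where
\[
\|\nabla u^n\|_{L^\infty}\le Cn,\qquad\|\nabla u^n\|_{L^2}\le e^{Cn}.
\]
We decrease $T$, independently of $n$, so that $\exp\int_0^T\|\nabla u^n\|_{L^\infty}\,ds\le2^{n/4}$. Since $\|u_0-S_nu_0\|_{L^2}\le CM2^{-n/2}$, inequality \eqref{eq:rel} yields
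\begin{equation}\label{eq:comp}
\sup_{t\le T}\|v(t)-u^n(t)\|_{L^2}\le C2^{n/4}\big(\|v(0)-u_0\|_{L^2}+2^{-n/2}+\sqrt\nu\,e^{Cn}\big)
\end{equation}
for every admissible $v$. Taking $v=u^{n'}$ with $n'\ge n$, we see that $u^n$ converges in $C([0,T];L^2)$ to some $u$, with
\begin{equation}\label{eq:rate}
\sup_{t\le T}\|u(t)-u^n(t)\|_{L^2}\le C2^{-n/4}.
\end{equation}
The limit is an energy-conserving solution of \eqref{eq:E}. The $u^n$ are bounded in $\LL$, so the convergence is also uniform.

\step{Step 4: limit of the vector fields}
The flows $\Phi^n$ converge uniformly to the flow of $u$, by Osgood's lemma. The fields $X^n$ are bounded in $C^\beta$, and the fields $D_tX^n$ are bounded. Hence the $X^n$ are equicontinuous in space and time, and a subsequence converges locally uniformly to some $X$. By \eqref{eq:ublocks}, the series $Y_i^n=\sum_jX_i^n\cdot\nabla\Delta_ju^n$ converges uniformly in $n$. Therefore $Y_i^n\to X_i\cdot\nabla u$ locally uniformly. The bounds of Step 2 pass to the limit, and they imply \eqref{eq:main} because $\gamma(T)>\beta$.

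Finally, if $c$ is an integral curve of $X_{0,i}$, then
\[
\Phi^n_t(c(s))=\Phi^n_t(c(0))+\int_0^sX_i^n\big(t,\Phi^n_t(c(s'))\big)\,ds'.
\]
Letting $n\to\infty$, we see that $X(t)$ is the push-forward of $X_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:uniq}]
By \eqref{eq:comp} and \eqref{eq:rate},
\[
\sup_{t\le T}\|v(t)-u(t)\|_{L^2}\le C\big(2^{-n/4}+\delta e^{Cn}\big)\quad\text{for all }n\ge1.
\]
If $\delta=0$, let $n\to\infty$. Otherwise, take $n=1+\lfloor(2C)^{-1}\log(1/\delta)\rfloor$.
\end{proof}

\section{Planar flows (Theorem \ref{t:planar})}\label{s:planar}

We turn \eqref{eq:Theta} into pointwise bounds by using the exponent $q\simeq\log(1/r)$ at scale $r$, as in \cite{CS}. If $\|\omega\|_{L^q(\T^2)}\le C\Theta(q)$ for all $q$, then H\"older's inequality with $q=j$ gives
\begin{equation}\label{eq:avg}
\int_{\R^2}\frac{2^{2j}\,|\omega(x-z)|}{(1+2^j|z|)^3}\,dz\le C2^{2j/q}\|\omega\|_{L^q}\le C\Theta(j).
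\end{equation}

\begin{lemma}[Biot--Savart estimates]\label{l:BS}
Let $\omega$ be as above, with zero mean, and let $u=\nabla^\perp\Delta^{-1}\omega$. Assume that $\sigma(X)>0$ and that $\|X_i\|_{\gamma,0}+\|\dv(\omega X_i)\|_{C^{\gamma-1}}\le H$ for all $i$. Then, for all $j,J\ge1$,
\begin{gather}
\|X_i\cdot\nabla\Delta_ju\|_{L^\infty}\le CH\Theta(j)2^{-j\gamma},\label{eq:BS1}\\
\|\nabla S_ju\|_{L^\infty}\le C\Theta(j)+CJ\Theta(J)+\frac{CH}{\sigma(X)}\sum_{k>J}\Theta(k)2^{-k\gamma}.\label{eq:BS2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:avg}, we have $\|S_j\omega\|_{L^\infty}+\|\nabla\Delta_ju\|_{L^\infty}\le C\Theta(j)$. This gives \eqref{eq:BS1} for $j=1$. For $j\ge2$ we have $\Delta_ju=G_j^\perp*\omega$, with $G_j$ as in \eqref{eq:split}, and therefore
\[
(X_i\cdot\nabla\Delta_ju)(x)=\big(G_j^\perp*\dv(\omega X_i)\big)(x)+\int(X_i(x)-X_i(y))\cdot\nabla G_j^\perp(x-y)\,\omega(y)\,dy.
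\]
The first term is bounded by $CH2^{-j\gamma}$. By \eqref{eq:avg}, the second is bounded by $CH\Theta(j)2^{-j\gamma}$.

In \eqref{eq:BS2}, the blocks with index at most $J$ contribute at most $CJ\Theta(J)$. For the others, recall that a trace-free $2\times2$ matrix $A$ satisfies $|A|\le C(|A_{21}-A_{12}|+|Ae|)$ for every unit vector $e$. We apply this to $A=\nabla(S_j-S_J)u(x)$, with $e$ parallel to the longest of the vectors $X_i(x)$, and we use \eqref{eq:BS1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:planar}]
If $\Theta(q)=O(q)$, then \eqref{eq:BS2} with $J=1$ gives $\|\nabla S_ju_0\|_{L^\infty}\le Cj$. By \eqref{eq:BS1} and Lemma~\ref{l:tang}, we get $u_0\in\LL$ and $\|X_{0,i}\cdot\nabla u_0\|_{\alpha,1}<\infty$. This proves (i).

For (ii), fix $T$ and exponents $\beta<\gamma_0<\gamma_1<\gamma_2<\alpha$. Put $\lambda=(\gamma_1-\gamma_0)/T$ and $\gamma(t)=\gamma_1-\lambda t$. Let $u$ be the global smooth solution with initial vorticity $S_n\omega_0$, let $X$ be the push-forward of $X_0$, and set $f_i=\dv(\omega X_i)$. Then $\|\omega(t)\|_{L^q}\le C\Theta(q)$. We prove bounds that do not depend on $n$.

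\step{Step 1: the initial data}
We have $f_i(0)=S_n\dv(\omega_0X_{0,i})+\dv R$, where
\[
R(y)=\int k_n(y-z)\,(X_{0,i}(y)-X_{0,i}(z))\,\omega_0(z)\,dz
\]
and $k_n$ is the kernel of $S_n$. By \eqref{eq:avg}, $|R|\le Cn2^{-n\alpha}$. If $r=|y-y'|\le2^{-n}$, the same estimate gives
\[
|R(y)-R(y')|\le Cnr^\alpha+Cnr2^{n(1-\alpha)}\le Cnr^\alpha.
\]
Thus $R$ is bounded in $C^{\gamma_2}$, and $\|f_i(0)\|_{C^{\gamma_2-1}}\le C$.

\step{Step 2: estimates at a fixed time}
Let $\sigma=\sigma(X(t))$ and
\[
H(t)=\max_i\big(\|X_i\|_{\gamma(t),0}+\|f_i\|_{C^{\gamma_1-1}}\big).
\]
Choose $J(t)=\lceil C\log(e+H/\sigma)\rceil$, with $C$ so large that $H\sum_{k>J}\Theta(k)2^{-k\gamma_0}\le\sigma$. Let $\eps>0$. Since $\Theta(q)=o(q)$, Lemma~\ref{l:BS} provides a constant $C_\eps$ such that, with
\[
B(t)=C_\eps J(t)\,\Theta(J(t)),\qquad\mu_t(s)=\eps s+B(t),
\]
we have $\Theta(j)+\|\nabla S_ju\|_{L^\infty}\le\mu_t(j)$ and, pointwise,
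\begin{equation}\label{eq:ptw}
|X\cdot\nabla u|\le\|\nabla S_Ju\|_{L^\infty}|X|+C\sigma\le B|X|.
\end{equation}
By \eqref{eq:BS1} and Lemma~\ref{l:tang}, there is $C_2\ge1$, independent of $\eps$, such that
\begin{equation}\label{eq:C2}
[X_i\cdot\nabla u]_{\gamma(t),\mu_t}\le C_2H,\qquad|L'|\le C_2\,\mu_t(L).
\end{equation}
Here $L(t)=\ell(r(t))$, where $r(t)$ is the distance between any two particle paths. We fix $\eps$ so small that
\[
5C_2\eps\le\lambda\qquad\text{and}\qquad\theta(1-\gamma_1)>1-\gamma_2,\quad\text{where }\theta=e^{-C_2\eps T}.
\]
Finally, we set $b(t)=\exp\big(5C_2\int_0^tB\,ds\big)$. Since $D_tX=X\cdot\nabla u$, estimate \eqref{eq:ptw} implies
\begin{equation}\label{eq:sigma}
\|X(t)\|_{L^\infty}+\sigma(X(t))^{-1}\le Cb(t).
\end{equation}

\step{Step 3: transport of $f_i$}
By \eqref{eq:C2}, $L(t)\ge\theta L(0)-C_2\int_0^tB\,ds$, and hence $\min\{r(t),1\}\le Cb(t)\,r(0)^\theta$. The flow preserves measure and transports $\omega$. By the definition of $X$, it follows that $\langle f_i(t),\phi\rangle=\langle f_i(0),\phi\circ\Phi_t\rangle$ for every test function $\phi$. In particular,
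\[
\Delta_jf_i(t,x)=\langle f_i(0),g\rangle,\qquad g=\psi_j(x-\Phi_t(\cdot)),
\]
where $\psi_j$ is the kernel of $\Delta_j$ on $\T^2$. Measure preservation gives $\|g\|_{L^1}\le C$. The function $\sup_{|z|\le2^{-j}}|\nabla\psi_j(\cdot+z)|$ has integral at most $C2^j$, so the bound on $r(t)$ also gives
\[
\|g(\cdot+h)-g\|_{L^1}\le C\min\{1,2^jb|h|^\theta\}.
\]
Therefore $\|\Delta_kg\|_{L^1}\le C(2^jb\,2^{-k\theta})^{1-\gamma_1}$ for all $k\ge1$. By Step 1 and the choice of $\theta$,
\[
|\Delta_jf_i(t,x)|\le C\sum_k2^{k(1-\gamma_2)}\big(2^jb\,2^{-k\theta}\big)^{1-\gamma_1}\le Cb\,2^{j(1-\gamma_1)}.
\]
This means that $\|f_i(t)\|_{C^{\gamma_1-1}}\le Cb(t)$.

\step{Step 4: closing the estimate}
The number $\Gamma=\sup_{[0,T]}H/b$ is finite, because $u$ is smooth. By \eqref{eq:C2} and the choice of $\eps$, the function $E=b\,e^{-\gamma L}$ satisfies $E'\ge4C_2\mu_t(L)E$. The difference $g_0$ of the values of $X_i$ on the two paths satisfies
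\[
|g_0'|\le C_2\Gamma\mu_t(L)E\le\tfrac14\Gamma E'.
\]
Thus $[X_i(t)]_{\gamma(t),0}\le(C+\Gamma/4)\,b(t)$. Together with \eqref{eq:sigma} and Step 3, this gives $\Gamma\le C+\Gamma/4$, so that $H\le Cb$. By the definition of $J$,
\[
J(t)\le C+C\log b(t)\le C+C\int_0^tJ\,\Theta(J)\,ds.
\]
Condition \eqref{eq:Y} and Osgood's lemma now bound $J$ on $[0,T]$. Consequently $B$, $b$, $H$ and $Q_{\gamma(t)}(u,X)$ are bounded there, uniformly in $n$.

The approximate velocities are then equicontinuous, since they are bounded in $\LL$ and $D_tu=-\nabla p$ is bounded by \eqref{eq:p1}. A subsequence converges uniformly, and the limit is the solution of Theorem~\ref{t:yud}. We finish as in Step 4 of the proof of Theorem~\ref{t:exist}.
\end{proof}

\begin{example}[Gaussian vorticity]\label{ex:gauss}
Let $(g_k)$ be standard complex Gaussian variables, independent except for the constraint $g_{-k}=\overline{g_k}$. Set
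\[
\omega_0=\sum_{k\in\mathbb Z^2\setminus\{0\}}\frac{g_k\,e^{ik\cdot x}}{(1+|k_1|)^2(1+|k_2|)^{1/2}}.
\]
The variances are not summable, so almost surely $\omega_0\notin L^2$, and $\omega_0$ lies in no Yudovich class. On the other hand, $\nabla S_ju_0$ and $2^j\partial_1\Delta_ju_0$ are stationary Gaussian fields with variance at most $Cj$. By Markov's inequality, their $L^j$ norms exceed $C'j$ with probability at most $2^{-j}$, for a suitable $C'$. Bernstein's inequality and the Borel--Cantelli lemma then bound their $L^\infty$ norms by a random constant times $j$. By Lemma~\ref{l:tang} with $X=e_1$, Theorems~\ref{t:exist} and~\ref{t:uniq} apply to $u_0$ almost surely.
\end{example}

\section{Optimality of the modulus of continuity (Theorem \ref{t:sharp})}\label{s:sharp}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Let $A_n=n\varphi(1/n)$, so that $A_n\to\infty$ and $A_n\le2\sqrt n$. Let $v$ and $\tau$ be given by Lemma~\ref{l:inst} with $\delta=n^{-2}$, and set
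\[
u^n(t,x)=\frac{A_n}{n}\,v(A_nt,nx),\qquad t_n=\frac{\tau}{A_n}.
\]
Then $u^n$ solves \eqref{eq:E}, and $t_n$ obeys the stated bound. The fields $v(0)$ are bounded in $C^2$. Hence $u_0^n$ is bounded in $L^\infty\cap H^{1/2}$ and, by the concavity of $\varphi$,
\[
|u^n_0(x)-u^n_0(y)|\le C\varphi(1/n)\min\{1,n|x-y|\}\le C\varphi(|x-y|)\quad\text{for }|x-y|\le1.
\]
Moreover, $\|\partial_1u^n_0\|_{C^1}\le CA_nn\delta\to0$.

Conservation of enstrophy gives $\|\nabla u^n(t)\|_{L^2}\le CA_n$. The field $X^n=(\partial_1\Phi^n_t)\circ(\Phi^n_t)^{-1}$ has mean $e_1$ and period $2\pi/n$ in both variables. Therefore $\|X^n-e_1\|_{L^\infty}\le Cn^{-\beta}\|X^n\|_{C^\beta}$. At time $t_n$, we obtain
\[
cA_n\le\|\partial_1u^n\|_{L^2}\le C\|X^n\cdot\nabla u^n\|_{L^\infty}+CA_nn^{-\beta}\|X^n\|_{C^\beta}.
\]
The quantity in the statement is thus at least $c'\min\{A_n,n^\beta\}$, which tends to infinity.
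\end{proof}

\appendix
\section{Instability of a Kolmogorov flow}\label{s:app}

The following fact is classical; compare \cite{FSV}. We include a proof, which combines the continued fractions of Meshalkin and Sinai \cite{MS} with the expansion of Grenier \cite{G}.

\begin{lemma}\label{l:inst}
Let $\bar u=(\sin2x_2,0)$. There are $c,C>0$ such that, for every small $\delta>0$, some smooth solution $v$ of \eqref{eq:E} on $\T^2$ satisfies $\|v(0)-\bar u\|_{C^2}\le C\delta$ and $\|\partial_1v(\tau)\|_{L^2}\ge c$ at a time $0<\tau\le C\log(1/\delta)$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the space of real smooth divergence-free fields with zero mean that are trigonometric polynomials in $x_1$. Let $\mathbb P$ be the Leray projection, and let $\mathcal L\phi=-\mathbb P(\bar u\cdot\nabla\phi+\phi\cdot\nabla\bar u)$. On vorticities of the form $\zeta(x_2)e^{ikx_1}$, the operator $\mathcal L$ vanishes if $k=0$. Otherwise it acts by
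\begin{equation}\label{eq:ray}
\zeta\mapsto-ik\sin(2x_2)\big(1-4(k^2-\partial_2^2)^{-1}\big)\zeta.
\end{equation}

\step{Step 1: a positive eigenvalue}
Take $k=1$ and $\zeta=\sum_n(b_n/d_n)e^{2inx_2}$, where $d_n=1-4/(1+4n^2)$. Note that $d_0=-3$, while $d_n\in[1/5,1)$ for $n\ne0$. The equation for an eigenvalue $z>0$ reads
\[
a_nb_n=b_{n+1}-b_{n-1},\qquad a_n=2z/d_n.
\]
For $n\ge1$, define $r_n>0$ by the convergent continued fraction $r_n=1/(a_n+r_{n+1})$. It depends continuously on $z$, and $2z/(1+100z^2)\le r_n\le1/(2z)$. Hence $r_1=z/3$ for some $z>0$. For this $z$, a solution is given by $b_0=1$, $b_n=-r_nb_{n-1}$ and $b_{-n}=(-1)^nb_n$. It decays exponentially, because $r_nr_{n+1}=1-a_nr_n$ is bounded away from $1$. Taking real parts, we get an eigenfunction in $\mathcal V$.

\step{Step 2: approximate solution}
The positive eigenvalues of $\mathcal L$ on $\mathcal V$ are at most $\|\nabla\bar u\|_{L^\infty}=2$. Choose one of them, $z$, larger than half their supremum, and let $\phi_1$ be an eigenfunction. For $j\ge2$, the number $jz$ is not an eigenvalue. By \eqref{eq:ray}, on each mode $jz-\mathcal L$ is an invertible multiplication operator plus an operator of order $-2$. The Fredholm alternative then shows that $jz-\mathcal L$ is bijective on $\mathcal V$. We may therefore define $\phi_j\in\mathcal V$ by
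\[
(jz-\mathcal L)\phi_j=-\sum_{i=1}^{j-1}\mathbb P(\phi_i\cdot\nabla\phi_{j-i}).
\]
Fix $m$ with $(m+1)z>4$, and put $w=\bar u+\sum_{j\le m}(\delta e^{zt})^j\phi_j$. Let $\eta>0$ be small. As long as $\delta e^{zt}\le\eta$, we have $\|\nabla w\|_{L^\infty}\le3$, and $w$ solves \eqref{eq:E} up to an error of size $C(\delta e^{zt})^{m+1}$ in $L^2$.

\step{Step 3: exact solution}
Let $v$ be the global smooth solution with $v(0)=w(0)$. The energy estimate
\[
\tfrac d{dt}\|v-w\|_{L^2}\le3\|v-w\|_{L^2}+C(\delta e^{zt})^{m+1}
\]
gives $\|v-w\|_{L^2}\le C(\delta e^{zt})^{m+1}$. At time $\tau=z^{-1}\log(\eta/\delta)$, we thus have $\|v(\tau)-\bar u-\eta\phi_1\|_{L^2}\le C\eta^2$. The field $\phi_1$ has no mode with $k=0$, so
\[
\|\partial_1v(\tau)\|_{L^2}\ge\eta\|\phi_1\|_{L^2}-C\eta^2.
\]
The right-hand side is positive once $\eta$ is fixed small enough.
\end{proof}

\end{document}
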